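\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Disjointness outside codimension one half]{Every transformation is disjoint from all non-classical exchanges outside a set of codimension one half}
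\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-classical interval exchanges encode the vertical foliations of quadratic differentials. Chaika and Gadre proved that, among irreducible non-classical exchanges with an orientation preserving band, those that fail to be disjoint from a given ergodic transformation have measure zero. We show that they form a set of Hausdorff codimension at least $1/2$. The transformation need not be ergodic, and the result also holds for classical exchanges. In the appendix, we show that $1/2$ is optimal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper concerns the size of the set of interval exchanges that are not disjoint from a given transformation. An exchange $S_x$, classical or non-classical, is specified by a generalized permutation $\pi$ and a vector $x$ of widths. The normalized width vectors form a convex polytope $W(\pi)$, the {\em configuration space}. Section~\ref{niem} contains the definitions.

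All transformations below are invertible and preserve a probability measure on a standard Borel space. A {\em joining} of two transformations is an invariant measure for their product that projects to the two given measures. They are {\em disjoint} if the product measure is their only joining. For a transformation $T$, set
\[
E(T,\pi)=\{x\in W(\pi): S_x \text{ is not disjoint from } T\}.
\]
For $T$ ergodic and $\pi$ irreducible, this set has Lebesgue measure zero. This was proved by Chaika \cite{Cha} for classical $\pi$, and by Chaika and Gadre \cite{Cha-Gad} for non-classical $\pi$ with an orientation preserving band. We prove:

\begin{theorem}\label{disjoint}
Let $T$ be any transformation, and let $\pi$ be an irreducible generalized permutation, classical or non-classical, with an orientation preserving band. Then
\[
\dim_H E(T,\pi)\leqslant \dim W(\pi)-\tfrac12 .
\]
If $\pi$ has no orientation preserving band, the same bound holds provided $-1$ is not an eigenvalue of $T$.
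\end{theorem}

The proof also gives unique ergodicity of $S_x$ outside a set of the same dimension, and so:

\begin{corollary}\label{product}
If, in addition, $T$ is uniquely ergodic, then $S_x\times T$ is uniquely ergodic for all $x\in W(\pi)$ outside a set of Hausdorff codimension at least $1/2$.
\end{corollary}

\begin{remark}\label{common}
Transformations with a common eigenvalue other than $1$ are never disjoint: for suitable bounded eigenfunctions $f$ and $g$, the function $1+\operatorname{Re}(f\otimes\bar g)$ is the density of a non-product joining. When no band is orientation preserving, every $S_x$ has eigenvalue $-1$. So in the one case that Theorem~\ref{disjoint} leaves out, $E(T,\pi)$ is all of $W(\pi)$.
\end{remark}

The constant $1/2$ cannot be improved. Call $\pi$ {\em standard} if
\begin{equation}\label{standard}
\pi=\begin{pmatrix}\alpha& A&\omega\\ \omega& B&\alpha\end{pmatrix}
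\end{equation}
for some letters $\alpha,\omega$ and non-empty words $A,B$. Every classical Rauzy class on at least three letters contains a standard permutation, and there are non-classical ones with any number $d\geqslant4$ of bands. In the appendix, we show:

\begin{theorem}\label{sharp}
Let $\pi$ be standard, and suppose that some root of unity other than $1$ is an eigenvalue of $T$. Then $\dim_H E(T,\pi)=\dim W(\pi)-\frac12$.
\end{theorem}

This covers every $T$ that is ergodic but not totally ergodic. Some restriction on $\pi$ is needed, as rotations show. We do not determine all $\pi$ for which equality can occur.

As far as we know, for general ergodic $T$ even positive codimension was not known, in either the classical or the non-classical case. Chaika and Hubert \cite{Cha-Hub} extended the measure zero statement for flows to individual Teichm\"uller discs. There are also results about all exchanges for special $T$; see Katok \cite{Kat} and Berk \cite{Ber}. Dimension bounds have been known for ergodicity and weak mixing. The upper bound $1/2$ for non-ergodic directions is due to Masur \cite{Mas}. After work of Athreya and Chaika \cite{Ath-Cha} and of Chaika and Masur \cite{Cha-Mas}, Gottlieb Fenves \cite{Got} showed that the non-ergodic exchanges have codimension exactly $1/2$ for every irreducible classical permutation of genus at least two. They form the set $E(T,\pi)$ when $T$ is the identity on two points, so Theorem~\ref{disjoint} is sharp for these permutations too. Avila and Leguil \cite{Avi-Leg} showed that failure of weak mixing has positive codimension for classical permutations that are not rotations. The codimension is at least $1/2$ for permutations of type $W$ \cite{AAEKMU}.

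The proofs in \cite{Cha,Cha-Gad} find rigidity times in a prescribed set of density one. These times come from special events in the Rauzy expansion, and we cannot afford to wait for such events. We use instead the partial rigidity times of Katok \cite{Kat}, which appear whenever the expansion returns to a compact part of the parameter space. For this reason, our proof does not give the spectral singularity obtained in \cite{Cha,Cha-Gad}.

The main difficulty is that the times at which $T$ fails to mix may thin out arbitrarily slowly, whereas a dimension bound requires a power saving. We use the fact that these times are detected by a non-negative positive definite sequence. Partial rigidity times are the norms of certain integer points in the cone of widths, and we sum the sequence over {\em all} integer points of the cone, with a homogeneous weight. After a small correction, the total is finite because of oscillation, while the part over each Rauzy subcone is almost non-negative by P\'olya's criterion. So there are few stages at which the sequence is large. This argument, given in Section~\ref{resonant}, is the main new ingredient.

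\subsection{Outline of the paper:} Sections~\ref{niem} and~\ref{Rauzy} recall exchanges, their suspensions and Rauzy induction. In Section~\ref{recurrence}, we prove a recurrence estimate for the induction. In Section~\ref{partial}, we construct partial rigidity times and relate them to eigenvalues. In Section~\ref{resonant}, we bound the dimension of the set of exchanges whose partial rigidity times resonate with a given measure. Section~\ref{proof} deduces Theorem~\ref{disjoint}, and the appendix proves Theorem~\ref{sharp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-classical Interval Exchanges}\label{niem}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\A$ be an alphabet of $d\geqslant2$ letters, called {\em bands}. A {\em generalized permutation} $\pi$ is a table with a top and a bottom row in which each letter occurs twice. Set $\chi_\pi(\alpha)=1,0,-1$ according as $\alpha$ occurs twice, once or never in the top row. The band $\alpha$ is {\em orientation preserving} if $\chi_\pi(\alpha)=0$, and {\em orientation reversing} otherwise. Write $|x|=\sum|x_\alpha|$ and
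\begin{align*}
V(\pi)&=\{x\in\R^\A:\chi_\pi\cdot x=0\}, & \Gamma(\pi)&=V(\pi)\cap\Z^\A,\\
\cC(\pi)&=V(\pi)\cap\R_{>0}^\A, & W(\pi)&=\{x\in\cC(\pi):|x|=1\}.
\end{align*}
We always assume $\cC(\pi)\neq\varnothing$. Thus either $\chi_\pi=0$, and $\pi$ is {\em classical}, or both rows contain orientation reversing bands, and $\pi$ is {\em non-classical}. Let $D=\dim V(\pi)$, so that $\dim W(\pi)=D-1$, and let $\m$ be Lebesgue measure on $W(\pi)$. The lattice $\Gamma(\pi)$ is generated by the {\em basic vectors}: the $e_\alpha$ with $\chi_\pi(\alpha)=0$, and the $e_\alpha+e_\beta$ with $\chi_\pi(\alpha)=1$ and $\chi_\pi(\beta)=-1$.

Given $x\in\cC(\pi)$, take two copies $I_+$ and $I_-$ of $(0,|x|)$. Cut them into subintervals with widths $x_\alpha$, in the order given by the top and bottom rows respectively. We call these subintervals the {\em ends} of the bands. Send each end to the other end of its band, by a translation if the band is orientation preserving and by a reflection if not, and then swap $I_+$ with $I_-$. This defines the exchange $S_x$. It acts on $X=I_+\sqcup I_-$ in the non-classical case. In the classical case we restrict it to $X=I_+$, and dynamical statements refer only to the ends in $I_+$. It preserves the normalized Lebesgue measure $\ell$ on $X$.

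\subsection{Irreducibility:}
A {\em suspension vector} is a $\tau\in V(\pi)$ whose sums over the non-empty proper initial segments of the top row are positive, and over those of the bottom row are negative. Irreducibility in the sense of Boissy and Lanneau is equivalent to the existence of a suspension vector \cite[Theorem 3.2]{Boi-Lan}, and we assume it from now on.

The zippered rectangle construction \cite{Vee82,Boi-Lan} builds a flat surface from $(x,\tau)$. Let $q(x,\tau)$ be this surface if $\pi$ is classical, and its orientation double cover otherwise. It is a connected translation surface. Marked points and preimages of poles count as singular points. We use the following standard features of the construction.
\begin{enumerate}
\item[(S1)] Each component of $X$ is a horizontal segment issuing from a singular point, and $S_x$ is the first return map of the vertical flow. The return time on the ends of $\alpha$ is a number $r_\alpha>0$ that depends only on $\tau$. For orientation preserving $\alpha$, it is the sum of $\tau$ over the letters preceding $\alpha$ in the top row, minus the corresponding sum in the bottom row.
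\item[(S2)] Each endpoint of an end is joined to a singular point by a vertical segment, whose length is the absolute value of the corresponding partial sum of $\tau$. This segment runs along a side of one of the rectangles, so its length is at most $\max r_\alpha$.
\item[(S3)] The numbers $x_\alpha+i\tau_\alpha$ are period coordinates. In particular, $q(x,\tau)$ is continuous in $x$, and $q(x+s\tau,\tau)=u_s\,q(x,\tau)$ whenever $x+s\tau\in\cC(\pi)$.
\end{enumerate}
Here and below,
\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}.
\]
We say that $x$ has a {\em connection} if $q(x,\tau)$ has a vertical saddle connection. Its period gives an integer linear form that vanishes at $x$ but not at $\tau$. So such $x$ lie in countably many hyperplanes, and they are negligible for Theorem~\ref{disjoint}. For all other $x$, the exchange is minimal.

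%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rauzy induction}\label{Rauzy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rightmost ends of the two rows are {\em critical}. If their widths differ, the wider band is the {\em winner} and the other is the {\em loser}. A {\em split} shortens $I_\pm$ on the right by the width of the loser and passes to the first return map, which is an exchange $S_y$ with a new generalized permutation $\pi'$. To obtain $\pi'$, move the critical end of the loser next to the non-critical end of the winner: to its right if the winner is orientation preserving, and to its left otherwise. We have $x=Ey$, where the elementary matrix $E$ adds the coordinate of the loser to that of the winner. Also $\chi_{\pi'}=E^{t}\chi_\pi$, and $|y|\geqslant|x|/2$.

\subsection{Stages:}
A {\em stage} $\jmath$ is a finite, possibly empty, path of splits from $\pi$ to some $\pi_\jmath$. Let $Q_\jmath$ be the product of its elementary matrices. It maps $\Gamma(\pi_\jmath)$ bijectively onto $\Gamma(\pi)$. The {\em cone} and the {\em cell} of $\jmath$ are
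\[
\cC_\jmath=Q_\jmath\,\cC(\pi_\jmath),\qquad W_\jmath=\cC_\jmath\cap W(\pi).
\]
Two cones are disjoint unless one stage extends the other. The {\em expansion} of $x$ consists of the stages with $x\in\cC_\jmath$. The {\em heights} of $\jmath$ are the column sums $h_\jmath(\alpha)=|Q_\jmath e_\alpha|$, and $H_\jmath$ is the largest of them. A split at most doubles $H_\jmath$, and only finitely many stages have $H_\jmath$ below a given bound. We also view $h_\jmath$ as a linear form, so that $h_\jmath(y)=|Q_\jmath y|$ for $y\geqslant0$.

The following facts can be found in \cite{Boi-Lan}; for (R1) see also \cite[Section 4]{Cha-Gad}.
\begin{enumerate}
\item[(R1)] If $x=Q_\jmath y\in\cC_\jmath$, then $S_y$ is the first return map of $S_x$ to initial subintervals $I_\pm(\jmath)$ of length $|y|$. Up to finitely many points, $X$ is the disjoint union of towers of intervals over the ends of $S_y$. A tower over an end of $\alpha$ has $h_\jmath(\alpha)$ levels, of which $(Q_\jmath)_{\beta\alpha}$ lie in the ends of the original band $\beta$.
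\item[(R2)] If $\tau$ is a suspension vector for $\pi$, then $Q_\jmath^{-1}\tau$ is one for $\pi_\jmath$, and $q(x,\tau)=q(y,Q_\jmath^{-1}\tau)$. The new return times are $Q_\jmath^t r$.
\item[(R3)] If $x$ has no connection, then its expansion is infinite and the lengths of $I_\pm(\jmath)$ tend to $0$.
\item[(R4)] The generalized permutations reachable from $\pi$ form its {\em Rauzy class}, and each of them can be reached from every other.
\end{enumerate}

Fix a Rauzy class and $\eps\in(0,1)$. Unless we say otherwise, positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on these data. We call a stage {\em balanced} if all its heights are $\asymp H_\jmath$.

\begin{lemma}\label{cells}
Let $\jmath$ be a stage and $H=H_\jmath$.
\begin{enumerate}
\item If $x\in\cC_\jmath$ and all coordinates of $Q_\jmath^{-1}x$ are at least $\lambda$, then $\cC_\jmath$ contains the ball in $V(\pi)$ of radius $c\lambda/H$ about $x$.
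\item We have $\m(W_\jmath)\geqslant cH^{-D}$, and $\m(W_\jmath)\asymp H^{-D}$ if $\jmath$ is balanced.
\item The cell $W_\jmath$ can be covered by $CH^{2D-2}\,\m(W_\jmath)$ balls of radius $H^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suspension vectors form an open set, so $V(\pi)$ has a basis of them. For each $\tau$ in this basis, (R2) and (S2) give $|Q_\jmath^{-1}\tau|\leqslant CH$. So $Q_\jmath^{-1}$ has norm at most $CH$ on $V(\pi)$, which proves (1). Since $Q_\jmath$ identifies the lattices, $\m(W_\jmath)$ is comparable to the volume of $\{y\in\cC(\pi_\jmath):h_\jmath(y)\leqslant1\}$, which proves (2). Finally, apply (1) to $x=Q_\jmath y/|Q_\jmath y|$ for a fixed $y\in W(\pi_\jmath)$. We find that the convex set $W_\jmath$ contains a ball of radius $cH^{-2}$. Its $H^{-2}$-neighborhood therefore has measure at most $C\m(W_\jmath)$, and (3) follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
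\section{Recurrence}\label{recurrence}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A path of splits is {\em full} if each tower of the final exchange passes through each end of the initial exchange. This depends only on the path, and it implies that its matrix is positive.

\begin{definition}
Given $M$, a stage is {\em good} if it has the form $\jmath=\jmath'\kappa_1\kappa_2\kappa_3$, where each $\kappa_i$ is a full path of length at most $M$. We fix one such decomposition and set $\jmath^-=\jmath'\kappa_1$.
\end{definition}

\begin{proposition}\label{tail}
There is $M$ such that for every $\pi$ in the Rauzy class and every $R\geqslant1$,
\[
\m\{x\in W(\pi): \text{the expansion of $x$ has no good stage with } H_\jmath\leqslant R\}\leqslant CR^{-1+\eps/2}.
\]
\end{proposition}

For classical exchanges, an estimate with this exponent is due to Avila, Gou\"ezel and Yoccoz \cite{AGY}. For non-classical exchanges, Avila and Resende \cite{Avi-Res} obtain a small positive exponent. We deduce the proposition from the following result of Eskin--Masur \cite{Esk-Mas} and Athreya \cite{Ath}, in the form given by Avila and Gou\"ezel. Write $\sys(q)$ for the length of the shortest saddle connection of $q$.

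\begin{theorem}[{\cite[Section 6]{Avi-Gou}}]\label{drift}
Fix a stratum of unit area translation surfaces, possibly with marked points, and $\delta\in(0,1/4)$. There is $C_0\geqslant 1$ such that for every large $L$ there are a function $\cV\geqslant1$ on the stratum and a number $b>0$ with
\[
\int_0^1\cV(g_Lu_sq)\,ds\leqslant C_0e^{-(1-\delta)L}\,\cV(q)+b,\qquad \cV(u_sq)\leqslant C_0\cV(q)\quad(|s|\leqslant1).
\]
Moreover, $\cV$ is comparable to $\max(1,\sys^{-1-\delta})$, with constants depending on $L$.
\end{theorem}

Replacing $\cV$ by $1+\cV/b$, we may take $b=2$. We extend $\cV$ to surfaces of any area by scale invariance. The first half of the next proof is the usual large deviation argument for such functions; compare \cite{Ath,AAEKMU}. The second half is the argument of Pliss's lemma.

\begin{lemma}\label{horocycle}
Let $\delta\in(0,1/4)$, and let $\cK_0$ be a compact subset of a stratum, with areas in $[a_1,a_2]\subset(0,\infty)$. There are $c_0,C>0$, depending on $\delta$ and $\cK_0$, such that the compact set
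\[
\cK=\{q:\operatorname{area}(q)\in[a_1,a_2],\ \sys(g_uq)\geqslant c_0e^{-(1-\delta)u}\text{ for all }u\geqslant0\}
\]
has the following property. For $q\in\cK_0$ and $t_1\geqslant1$, the set of $s\in[0,1]$ such that $g_tu_sq\notin\cK$ for all $t\in[0,t_1]$ has measure at most $Ce^{-(1-3\delta)t_1}$.
\end{lemma}

\begin{proof}
Let $C_1=C_0(C_0+2)$. Choose $L$ large, with $e^{2L}$ an integer and $C_1\leqslant e^{\delta L}$. Let $\mathcal F_j$ be the partition of $[0,1)$ into intervals of length $e^{-2Lj}$. Let $\cV_j(s)=\cV(g_{jL}u_{s_j}q)$, where $s_j$ is the left endpoint of the interval containing $s$. Call $j$ {\em low} if $\cV_j<e^L$, and {\em high} otherwise. Since $g_tu_s=u_{e^{2t}s}g_t$, Theorem~\ref{drift} gives
\[
\mathbb E(\cV_{j+1}\mid\mathcal F_j)\leqslant C_0\big(C_0e^{-(1-\delta)L}\cV_j+2\big).
\]
This is at most $C_1\cV_j$ always, and at most $C_1e^{-(1-\delta)L}\cV_j$ if $j$ is high. So if $k_n$ is the number of high $j<n$, then $C_1^{-n}e^{(1-\delta)Lk_n}\cV_n$ is a supermartingale. Hence the set where $k_n\geqslant(1-\delta)n$ has measure at most $\cV(q)e^{-(1-3\delta)Ln}$.

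Discard these sets for all $n\geqslant t_1/L$. For the remaining $s$, the function
\[
n\mapsto\#\{\text{low }j<n\}-\delta n
\]
vanishes at $0$ and is positive for $n\geqslant t_1/L$. So it attains its minimum at some $n_*<t_1/L$. For each $k\geqslant1$, at least $\delta k$ of the indices in $[n_*,n_*+k)$ are then low, and so one of these low indices is at least $n_*+\delta k-1$. Put $t=n_*L$. It follows that for each $u\geqslant0$ there is a low $j$ with $|t+u-jL|\leqslant(1-\delta)u+L$. The systole is bounded below at low times, and $\log\sys$ is $1$-Lipschitz along the flow. Thus $g_tu_sq\in\cK$ for a suitable $c_0$.
\end{proof}

\begin{lemma}\label{dictionary}
For $\cK$ as above, there are $M$ and $C$ such that if $1\leqslant|x|\leqslant2$, $t\geqslant0$ and $g_tq(x,\tau)\in\cK$, then the expansion of $x$ has a good stage with $H_\jmath\leqslant Ce^t$.
\end{lemma}

\begin{proof}
Surfaces in $\cK$ have no vertical saddle connections. They also have the following properties, uniformly on $\cK$.
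\begin{enumerate}
\item[(a)] For each $w>0$ there is $L(w)$ such that every vertical segment of length at least $L(w)$ crosses every horizontal segment of length at least $w$.
\item[(b)] For each $L>0$ there is $w(L)>0$ with the following property. Consider a path between singular points that is made of horizontal and vertical segments and has non-zero holonomy. If its vertical length is at most $L$, then its horizontal length is at least $w(L)$.
\end{enumerate}
If (a) failed, a limit would give a surface in $\cK$ with a non-singular vertical ray that misses an open horizontal segment. This contradicts minimality. For (b), a path with horizontal length $w$ gives $c_0e^{-(1-\delta)u}\leqslant e^uw+e^{-u}L$, and it suffices to take $u$ large in terms of $L$.

Now measure all lengths on $g_tq(x,\tau)$. For $w\leqslant1$, let $\jmath(w)$ be the first stage at which $I_\pm(\jmath)$ have length at most $w$. It exists by (R3), and this length is at least $w/2$. By (a), its return times are at most $L(w/2)$. By (S2) and (b), all its ends have width at least $w':=w(2L(w/2))$.

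Choose $w_1<w'$ with $2w_1<w(L(w'))$. A first return segment at stage $\jmath(w_1)$ can be joined along the base to singular points. The resulting path has non-zero vertical holonomy and horizontal length at most $2w_1$. By (b), the segment is longer than $L(w')$, and by (a) it crosses every end of stage $\jmath(w)$. So the path from $\jmath(w)$ to $\jmath(w_1)$ is full. Comparing widths, the entries of its matrix sum to at most $w/w_1'$, which bounds its length.

Starting from $w=1$ and doing this three times gives a good stage $\jmath$. In the original units, its widths $y_\alpha$ are at least $ce^{-t}$. Since $h_\jmath(y)=|x|\leqslant2$, we get $H_\jmath\leqslant Ce^t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tail}]
By minimality and (R3), some path has a positive matrix. By (R4), it extends to such a path $\kappa$ ending at $\pi$. Let $\tau_0$ be a suspension vector at the start of $\kappa$, and let $\tau=Q_\kappa^{-1}\tau_0$. Since $Q_\kappa$ is positive, the surfaces $q(x,\tau)=q(Q_\kappa x,\tau_0)$ with $x\in\cC(\pi)$ and $1\leqslant|x|\leqslant2$ lie in a compact set $\cK_0$. By (S3), segments parallel to $\tau$ are horocycle arcs. Apply Lemma~\ref{horocycle} to these segments with $3\delta=\eps/2$ and $e^{t_1}=R/C$, and then apply Lemma~\ref{dictionary} and Fubini's theorem. Take the largest $M$ over the finitely many $\pi$.
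\end{proof}

We fix this $M$ from now on. Good stages are balanced, since they end with a bounded positive matrix.

\begin{corollary}\label{finite}
The set of $x\in W(\pi)$ with only finitely many good stages has dimension at most $D-\frac32+\eps$.
\end{corollary}

\begin{proof}
After applying countably many projective maps, it suffices to treat the $x$ with no connection and no good stage. Cover them by the cells of their first stages with $H_\jmath>R$. These cells are disjoint, they have $H_\jmath\leqslant2R$, and their total measure is at most $CR^{-1+\eps/2}$. By Lemma~\ref{cells}, they are covered by $CR^{2D-3+\eps/2}$ balls of radius $R^{-2}$.
\end{proof}

The {\em children} of a stage are its minimal good proper extensions. Let $\Gamma_\jmath=\Gamma(\pi)\cap\cC_\jmath$, and let $\Gamma'_\jmath$ be the set of points of $\Gamma_\jmath$ that lie in the cone of no child. Set
\[
\nu=D-1+\eps .
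\]

\begin{lemma}\label{children}
If $\jmath$ is good or empty, then
\[
\sum_{\jmath'\text{ child of }\jmath}H_{\jmath'}^{-\nu}\leqslant CH_\jmath^{-\nu},\qquad\sum_{v\in\Gamma'_\jmath}|v|^{-\nu}\leqslant CH_\jmath^{-\nu}.
\]
\end{lemma}

\begin{proof}
Write the children as $\jmath\kappa$. Since $\jmath$ is balanced, $H_{\jmath\kappa}\asymp H_\jmath H_\kappa$ and $|Q_\jmath y|\asymp H_\jmath|y|$ for $y\geqslant0$. So we may work in $\cC(\pi_\jmath)$. No proper initial part of such a $\kappa$ is good. Hence the disjoint cells $W_\kappa$ with $R<H_\kappa\leqslant2R$ lie in the set of Proposition~\ref{tail}. By Lemma~\ref{cells}, there are at most $CR^{D-1+\eps/2}$ of them. This gives the first bound.

The boundary of the cone of a child $\jmath'$ is the image under $Q_{\jmath'}$ of $\partial\cC(\pi_{\jmath'})$. Since $\jmath'$ is balanced and $\nu>D-1$, its non-zero integer points contribute at most $CH_{\jmath'}^{-\nu}$ to the second sum. These contributions are controlled by the first bound.

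Let $Q_\jmath y$ be any other point of $\Gamma'_\jmath$, with $|y|\leqslant R$. Stop each path from $\pi_\jmath$ as soon as it gives a child or has $H_\kappa>R$. The closures of the finitely many resulting cones cover $\cC(\pi_\jmath)$. So $y\in\overline{\cC_\kappa}$ for a stopped path with $R<H_\kappa\leqslant2R$. The convex body $\overline{\cC_\kappa}\cap\{|y|\leqslant4R\}$ contains $0$ and the images under $Q_\kappa$ of the basic vectors. By Blichfeldt's inequality \cite{Bli}, a convex body in $\R^D$ whose integer points affinely span $\R^D$ has at most $(D+1)!$ times its volume many integer points. So this body has at most $CR^D\m(W_\kappa)$ of them. By Proposition~\ref{tail}, the total number of such $y$ is at most $CR^{D-1+\eps/2}$. Summing over dyadic $R$ finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partial rigidity times}\label{partial}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

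Let $M'=2^{M+2}d$. A {\em test vector} of a good stage $\jmath$ is a vector $v=Q_{\jmath^-}y$, where $y\in\Gamma(\pi_{\jmath^-})$ has positive coordinates and $|y|\leqslant M'$. Thus
\begin{equation}\label{test}
v\in\Gamma_{\jmath^-},\qquad cH_\jmath\leqslant|v|\leqslant M'H_{\jmath^-}.
\end{equation}
A given $v$ is a test vector of at most $C$ good stages. Indeed, the positive integer $|Q_\kappa^{-1}v|$ strictly decreases as $\kappa$ runs along the expansion of $v$. So there are at most $M'$ choices for $\jmath^-$, and $\jmath$ extends $\jmath^-$ by at most $2M$ splits.

The next lemma adapts three classical arguments: the positive matrix criterion for unique ergodicity \cite{Vee82}, Katok's partial rigidity \cite{Kat}, and Veech's eigenvalue criterion \cite{Vee84}. Write $e(\theta)=e^{2\pi i\theta}$.

\begin{lemma}\label{towers}
Suppose that $x\in W(\pi)$ has no connection and has infinitely many good stages.
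\begin{enumerate}
\item The exchange $S=S_x$ is uniquely ergodic.
\item Each good stage $\jmath$ of $x$ has a test vector $v$ and a set $Y\subset X$ such that $\ell(Y)\geqslant c$, $\ell(Y\triangle SY)\leqslant C/H_\jmath$, and $S^{|v|}$ moves each point of $Y$ by at most $C/H_\jmath$ within its component of $X$.
\item If $e(\theta)$ is an eigenvalue of $S$, then $e(\theta|v|)\to1$ along the good stages of $x$, uniformly over their test vectors $v$.
\item If such a $\theta$ is rational, then either $e(\theta)=1$, or $e(\theta)=-1$ and $\pi$ has no orientation preserving band.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An invariant probability measure assigns masses to the ends at each stage. The masses at one stage are obtained from those at a later stage by the matrix that counts visits of towers to ends. This matrix is a product with arbitrarily many bounded positive factors. By Birkhoff's contraction theorem, the masses are determined up to a scalar, and the total mass fixes the scalar. The levels of the towers generate the Borel sets, so the measure is unique.

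For the rest, let $\jmath$ be a good stage of $x$ and $H=H_\jmath$. The stages $\jmath^-$ and $\jmath^-\kappa_2$ are both preceded and followed by a bounded positive matrix. So at these two stages all heights are $\asymp H$ and all widths are $\asymp1/H$.

(2) Let $S'$ be the exchange induced at stage $\jmath^-$, and let $m=2^{M+1}$. An $S'$-orbit segment of length $m$ climbs a whole tower of $\kappa_2$, so it uses every band. Among any $2d+1$ consecutive iterates under $(S')^m$, two lie in the same end. Hence there are $1\leqslant k\leqslant2d$, an end $J$ of $S'$, and a set $Z\subset J$ with $\ell(Z)\geqslant c/H$, such that $(S')^{km}Z\subset J$ and all points of $Z$ have the same itinerary of length $km$.

Let $y_\alpha>0$ count the uses of $\alpha$ in this itinerary. The itinerary passes from $I_+$ to $I_-$ as often as it passes back, so $y\in\Gamma(\pi_{\jmath^-})$. Thus $v=Q_{\jmath^-}y$ is a test vector, and $S^{|v|}=(S')^{km}$ on $Z$. Let $Y$ be the part over $Z$ of the tower over $J$. Then $S^{|v|}$ returns each point of $Y$ to its own level, and (2) follows.

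(3) Let $f$ be an eigenfunction with $|f|=1$. The levels of the towers at stage $\jmath^-$ have lengths tending to $0$. So $f$ is $L^1$-close to its conditional expectation on the levels. Each tower has measure at least $c$, and on each level $f$ is a constant multiple of its restriction to the base. Hence the mean oscillation of $f$ on each end at stage $\jmath^-$ tends to $0$.

Since $Q_{\kappa_2}$ is positive, each interval $I_\pm(\jmath^-\kappa_2)$ lies in a single one of these ends. So there are constants $c_\pm$ of modulus $1$ such that $|f-c_\pm|$ has mean $o(1)$ on each end in $I_\pm(\jmath^-\kappa_2)$, and on each image of an end. Let $h=h_{\jmath^-\kappa_2}$. If the band $\alpha$ carries points from $I_\sigma$ to $I_{\sigma'}$, we get $e(\theta h(\alpha))c_\sigma-c_{\sigma'}\to0$. Therefore $e(\theta h(y))\to1$ for each basic vector $y$. A test vector is the image under $Q_{\jmath^-\kappa_2}$ of a bounded integer combination of basic vectors, so (3) follows.

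(4) If $\theta$ is rational, then eventually $e(\theta h(y))=1$ for all basic vectors $y$, and so for all lattice vectors. Hence $\theta\sum v_\alpha\in\Z$ for all $v\in\Gamma(\pi)$. Now apply this to the basic vectors of $\pi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resonant stages}\label{resonant}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call a positive measure $\rho$ on $\TT=\R/\Z$ {\em admissible} if its mass is at most $1$ and all its Fourier coefficients are real and non-negative. A good stage is {\em $(\rho,a)$-resonant} if $\hat\rho(|v|)\geqslant a$ for at least one of its test vectors $v$.

\begin{theorem}\label{key}
For every $a>0$ there is $\eta>0$ with the following property. Let $\rho$ be admissible, with $\rho(\{0,\frac12\})<\eta$. Then the set of $x\in W(\pi)$ that have infinitely many good stages, all but finitely many of them $(\rho,a)$-resonant, has dimension at most $D-\frac32+\eps$.
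\end{theorem}

We first estimate a trigonometric sum over a cone. For $N\geqslant1$, let
\[
\psi(r)=r^{-\eps}e^{-r/N}\qquad(r>0).
\]
This function is convex, decreasing and integrable, and $|\psi'(r)|\leqslant2r^{-1-\eps}$. The constants in the next lemma do not depend on $N$, and its lower bound is uniform in $\theta$.

\begin{lemma}\label{cone-sum}
Let $\jmath$ be a good stage, $R\geqslant0$ and $\theta\in\TT$. Then
\[
-C(1+R)^{-\eps/2}\ \leqslant\ H_\jmath^{\nu}\sum_{v\in\Gamma_\jmath}\cos(2\pi\theta|v|)\,\frac{\psi(|v|+RH_\jmath)}{|v|^{D-1}}\ \leqslant\ C\dist\big(\theta h_\jmath,\Gamma(\pi_\jmath)^*\big)^{\eps-1},
\]
where $\Gamma(\pi_\jmath)^*$ is the dual lattice in the dual space of $V(\pi_\jmath)$.
\end{lemma}

\begin{proof}
Identify $\Gamma(\pi_\jmath)$ with $\Z^D$. Write $\cC=\cC(\pi_\jmath)$, $H=H_\jmath$ and $h=h_\jmath/H$, so that $h(y)\asymp\|y\|$ on $\cC$. Set
\[
\phi(r)=H^\eps\psi(H(r+R)),\qquad G(y)=\mathbf 1_\cC(y)\,h(y)^{1-D}\phi(h(y)).
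\]
Then $\phi(r)\leqslant(r+R)^{-\eps}$ and $|\phi'(r)|\leqslant2(r+R)^{-1-\eps}$. Let $\xi\in[-\frac12,\frac12]^D$ represent $\theta h_\jmath$ modulo $\Z^D$. The quantity to be estimated is
\[
Z=\sum_{y\in\Z^D}G(y)\cos(2\pi\xi\cdot y).
\]

Let $\square_y$ be the unit cube centered at $y$. The integral of $\cos(2\pi\xi\cdot z)$ over $\square_y$ is $P\cos(2\pi\xi\cdot y)$, where $P=\prod_i\frac{\sin\pi\xi_i}{\pi\xi_i}$ lies in $[(2/\pi)^D,1]$. Therefore
\[
\Big|PZ-\int G(z)\cos(2\pi\xi\cdot z)\,dz\Big|\leqslant\sum_y\int_{\square_y}|G(z)-G(y)|\,dz .
\]
The cubes within a bounded distance of $0$ contribute $O((1+R)^{-\eps})$. Among the cubes at distance between $k$ and $k+1$ from $0$, there are $O(k^{D-2})$ that meet $\partial\cC$, and on these $G=O(k^{1-D}(k+R)^{-\eps})$. There are $O(k^{D-1})$ inside $\cC$, and on these $\|\nabla G\|=O(k^{-D}(k+R)^{-\eps})$. So the right side is at most
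\[
C\sum_{k\geqslant1}k^{-1}(k+R)^{-\eps}\leqslant C(1+R)^{-\eps/2}.
\]

In polar coordinates over the section $\cC\cap\{h=1\}$, the Jacobian cancels the factor $h^{1-D}$. Thus, for the cone measure $dp$ on the section,
\[
\int G(z)\cos(2\pi\xi\cdot z)\,dz=\int\tilde\phi(\xi\cdot p)\,dp,\qquad\tilde\phi(u)=\int_0^\infty\phi(r)\cos(2\pi ur)\,dr .
\]
Since $\phi$ is convex, decreasing and integrable, $\tilde\phi\geqslant0$ by P\'olya's criterion. This proves the lower bound.

Since $\phi$ is decreasing, the range $r\geqslant1/(4|u|)$ contributes a non-positive amount to $\tilde\phi(u)$. So $\tilde\phi(u)\leqslant C|u|^{\eps-1}$. By homogeneity,
\[
\int|\xi\cdot p|^{\eps-1}dp\asymp\int_{\cC\cap\{h\leqslant1\}}|\xi\cdot z|^{\eps-1}dz\leqslant C\|\xi\|^{\eps-1}.
\]
As $\|\xi\|$ is bounded, this absorbs the error term and proves the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
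The numbers $R\geqslant M'$ and $\eta$ will be chosen in Step 5. The constants $c,C$ do not depend on $a,\rho,R,\eta,N$ or the stage $\jmath_0$ below.

\subsubsection*{Step 1:} Fix a good stage $\jmath_0$. Let $\cT$ be the smallest set of stages that contains $\jmath_0$ and contains every resonant child of each of its members. We claim that
\begin{equation}\label{poincare}
\sum_{\jmath\in\cT}H_\jmath^{-\nu}<\infty .
\end{equation}
This implies the theorem. Indeed, for some $\jmath_0$, each $x$ in the statement lies in infinitely many cells $W_\jmath$ with $\jmath\in\cT$. By Lemma~\ref{cells}, such a cell is covered by $CH_\jmath^{D-2}$ balls of radius $H_\jmath^{-2}$. For $s=D-\frac32+\frac\eps2$ we have $H_\jmath^{D-2}H_\jmath^{-2s}=H_\jmath^{-\nu}$. So \eqref{poincare} shows that these $x$ have zero $s$-dimensional Hausdorff measure.

\subsubsection*{Step 2:} For $N\geqslant H_{\jmath_0}$, let
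\[
\cT_N=\{\jmath\in\cT:H_\jmath\leqslant N\},\qquad\Sigma_N=\sum_{\jmath\in\cT_N}H_\jmath^{-\nu}.
\]
This is a finite sum. A {\em leaf} is a child of a member of $\cT_N$ that is not itself in $\cT_N$. The set $\Gamma_{\jmath_0}$ is the disjoint union of the sets $\Gamma_l$ over the leaves $l$ and of $\Gamma'=\bigcup_{\jmath\in\cT_N}\Gamma'_\jmath$. By Lemma~\ref{children},
\begin{equation}\label{leaves}
\sum_{l\text{ leaf}}H_l^{-\nu}+\sum_{v\in\Gamma'}|v|^{-\nu}\leqslant C\Sigma_N .
\end{equation}
Let $F(v)=|v|^{1-D}\psi(|v|)$, which is summable over $\Gamma_{\jmath_0}$. Write $F=F_1+F_2$, where $F_2=0$ on $\Gamma'$ and
\[
F_2(v)=|v|^{1-D}\psi(|v|+RH_l)\qquad\text{for }v\in\Gamma_l .
\]
Then $F_1\geqslant0$. On $\Gamma_l$ we have $F_1(v)\leqslant2RH_l|v|^{-D-\eps}$, and the sum of this over $\Gamma_l$ is at most $CRH_l^{-\nu}$. So \eqref{leaves} gives
\begin{equation}\label{F1}
\sum_{v\in\Gamma_{\jmath_0}}F_1(v)\leqslant CR\,\Sigma_N .
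\end{equation}

\subsubsection*{Step 3:} Choose an open neighborhood $U$ of $\{0,\frac12\}$ with $\rho(U)<\eta$, and set
\[
w(n)=\int_{\TT\setminus U}\cos(2\pi n\theta)\,d\rho(\theta)\ \geqslant\ \hat\rho(n)-\eta .
\]
If $\theta h_{\jmath_0}$ lies in the dual lattice, then $\theta\sum v_\alpha\in\Z$ for all $v\in\Gamma(\pi)$, and so $2\theta\in\Z$. Hence the upper bound of Lemma~\ref{cone-sum} for $\jmath_0$ is bounded on the compact set $\TT\setminus U$. Integrate that bound, with $0$ in place of $R$. Also integrate the lower bound for each leaf, and use \eqref{leaves}. We obtain
\begin{equation}\label{two-bounds}
\sum_{v\in\Gamma_{\jmath_0}}w(|v|)F(v)\leqslant A_1,\qquad\sum_{v\in\Gamma_{\jmath_0}}w(|v|)F_2(v)\geqslant-CR^{-\eps/2}\,\Sigma_N,
\end{equation}
where $A_1$ depends on $\jmath_0$ and $U$, but not on $N$.

\subsubsection*{Step 4:} Let $\jmath\in\cT_N$ be more than $2M$ splits longer than $\jmath_0$. This excludes a bounded number of stages. Choose a test vector $v$ of $\jmath$ with $\hat\rho(|v|)\geqslant a$. Then $v\in\Gamma_{\jmath^-}\subset\Gamma_{\jmath_0}$.

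Suppose $v\in\Gamma_l$ for a leaf $l$. Both $l$ and $\jmath^-$ belong to the expansion of $v$. The leaf is not an initial part of $\jmath$, since all good stages between $\jmath_0$ and $\jmath$ lie in $\cT_N$. So $l$ extends $\jmath^-$, and \eqref{test} gives $RH_l\geqslant|v|$. Hence $F_2(v)\leqslant2^{-\eps}F(v)$. This also holds trivially if $v\in\Gamma'$. Since $|v|\asymp H_\jmath$ and $|v|\leqslant M'N$, we conclude that $F_1(v)\geqslant cH_\jmath^{-\nu}$.

Each $v$ is a test vector of boundedly many stages, and $\hat\rho\geqslant0$. Therefore
\begin{equation}\label{gain}
\sum_{v\in\Gamma_{\jmath_0}}\hat\rho(|v|)F_1(v)\geqslant ca\,\Sigma_N-A_2,
\end{equation}
with $A_2$ independent of $N$.

\subsubsection*{Step 5:} We have $wF\geqslant\hat\rho F_1-\eta F_1+wF_2$. So \eqref{F1}, \eqref{two-bounds} and \eqref{gain} give
\[
\big(ca-C\eta R-CR^{-\eps/2}\big)\,\Sigma_N\leqslant A_1+A_2 .
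\]
Choose $R$ large and then $\eta$ small, in terms of $a$, so that the first factor is at least $ca/2$. Then $\Sigma_N$ is bounded as $N\to\infty$, which proves \eqref{poincare}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{disjoint}}\label{proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\mu$ be the measure preserved by $T$, let $U_T$ be its Koopman operator, and let $L^2_c$ be the orthogonal complement of all eigenfunctions in $L^2(\mu)$. Choose a non-atomic probability measure $\sigma$ on $\TT$ with respect to which all spectral measures of $L^2_c$ are absolutely continuous. We apply Theorem~\ref{key} to two countable families of pairs $(\rho,a)$.
\begin{enumerate}
\item For each integer $J\geqslant1$, take $a=J^{-2}$ and the measure $\rho_J$ given by
\[
\hat\rho_J(n)=\frac1{2J}\sum_{|j|<2J}\Big(1-\frac{|j|}{2J}\Big)|\hat\sigma(n+j)|^2 .
\]
This is the convolution of $\sigma$ with its reflection, multiplied by a Fej\'er kernel scaled to have maximum $1$. It is admissible and has no atoms.
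\item For each irrational $\theta$ such that $e(\theta)$ is an eigenvalue of $T$, take $a=\frac12$ and the measure $\rho_\theta$ given by
\[
\hat\rho_\theta(n)=\Big|\frac1k\sum_{j=0}^{k-1}e(jn\theta)\Big|^2 .
\]
It is admissible and gives mass $1/k$ to $\{0,\frac12\}$. We fix $k$ so large that Theorem~\ref{key} applies.
\end{enumerate}
By Corollary~\ref{finite} and Theorem~\ref{key}, every $x$ outside a set of dimension at most $D-\frac32+\eps$ has no connection and has, for each of these pairs, infinitely many good stages that are not resonant. Fix such an $x$. By Lemma~\ref{towers}, $S=S_x$ is uniquely ergodic. We show that it is disjoint from $T$.

First, $S$ and $T$ have no common eigenvalue other than $1$. For roots of unity, this follows from Lemma~\ref{towers}(4) and the hypothesis. If $e(\theta)$ were a common eigenvalue with $\theta$ irrational, then by Lemma~\ref{towers}(3) all late good stages would be $(\rho_\theta,\frac12)$-resonant.

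Let $\lambda$ be a joining, and define $\Phi:L^2(\ell)\to L^2(\mu)$ by $\langle\Phi f,g\rangle=\int f\otimes\bar g\,d\lambda$. Both $\Phi$ and $\Phi^*$ intertwine the Koopman operators. By the previous paragraph and the ergodicity of $S$, the operator $\Phi^*$ sends every eigenfunction of $T$ to a constant. Hence
\begin{equation}\label{range}
\Phi f\in L^2_c\qquad\text{whenever }\int f\,d\ell=0 .
\end{equation}

For each $J$, choose a good stage with $H_\jmath\geqslant J$ that is not $(\rho_J,J^{-2})$-resonant. Let $v_J$ and $Y_J$ be given by Lemma~\ref{towers}(2), and put $n_J=|v_J|$. Then $|\hat\sigma(n_J+j)|^2\leqslant4/J$ for $|j|\leqslant J$. Trigonometric polynomials are dense in $L^1(\sigma)$, so $U_T^{n_J}\to0$ weakly on $L^2_c$. Every weak limit of $\mathbf 1_{Y_J}$ is $S$-invariant. So along a subsequence, $\mathbf 1_{Y_J}$ converges weakly to a constant $c'>0$.

Let $f\geqslant0$ be uniformly continuous on $X$, and let $g\geqslant0$ be bounded and measurable. Then
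\[
\langle U_T^{n_J}\Phi f,g\rangle=\int(f\circ S^{n_J})\,\Phi^*g\,d\ell\ \geqslant\ \int_{Y_J}f\,\Phi^*g\,d\ell-o(1).
\]
By \eqref{range}, the left side tends to $\int f\,d\ell\int g\,d\mu$. The right side tends to $c'\int f\otimes g\,d\lambda$. Thus $c'\lambda\leqslant\ell\times\mu$. So $\Phi$ is an integral operator with bounded kernel, and is compact. The eigenspaces of $\Phi\Phi^*$ for non-zero eigenvalues are finite dimensional and $U_T$-invariant, so the range of $\Phi$ is orthogonal to $L^2_c$. By \eqref{range}, $\Phi$ vanishes on functions of mean zero. This means that $\lambda=\ell\times\mu$.

The set $E(T,\pi)$ does not depend on $\eps$, so letting $\eps\to0$ proves Theorem~\ref{disjoint}. If $S$ and $T$ are both uniquely ergodic, then every invariant probability measure of $S\times T$ is a joining. This gives Corollary~\ref{product}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
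\appendix
\section{Sharpness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\pi$ be standard, as in \eqref{standard}. It is irreducible, since $e_\alpha-e_\omega$ is a suspension vector. By Theorem~\ref{disjoint} and Remark~\ref{common}, Theorem~\ref{sharp} follows from the next proposition.

\begin{proposition}\label{lower}
Let $p\geqslant2$ and $\zeta^p=1$. The set of $x\in W(\pi)$ for which $S_x$ has eigenvalue $\zeta$ has dimension at least $D-\frac32$.
\end{proposition}

We concentrate the obstruction to the eigenvalue in the band $\omega$, and let this band win only while its towers have small measure. This is a version of the slit twisting constructions of Veech \cite{Vee69}, Masur--Smillie \cite{Mas-Smi} and Cheung \cite{Che}; see also \cite{Cha-Mas,Got}. Constants may now depend on $p$.

\subsection{A change of base:}
Let
\[
\pi'=\begin{pmatrix}\alpha&\omega&A\\ B&\omega&\alpha\end{pmatrix},\qquad\bar\pi=\begin{pmatrix}\alpha&A\\ B&\alpha\end{pmatrix}.
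\]
Write $y(A)$ for the sum of $y$ over the entries of the word $A$, so that $V(\pi')$ is defined by $y(A)=y(B)$. Take $\tau_\alpha=1$ and $\tau_\omega=0$, and take the other coordinates small and negative with $\tau(A)=\tau(B)$. This is a suspension vector for both $\pi'$ and $\bar\pi$. We fix it for the rest of the appendix.

Starting from $\pi$, let $\omega$ beat all the other entries of the bottom row, $p-1$ times over. This returns to $\pi$. A band other than $\omega$ with $k$ ends in the bottom row now has height $1+(p-1)k$. So the vector $h$ of heights satisfies
\begin{equation}\label{congruence}
h-\chi\equiv e_\omega\pmod p,
\end{equation}
where $\chi$ belongs to the current generalized permutation. Next let $\alpha$ beat $\omega$ once at the {\em left} ends of the intervals, by the mirror image of a split, and then once at the right ends. This leads to $\pi'$ and preserves \eqref{congruence}.

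We obtain a linear embedding $Q_0:\cC(\pi')\to\cC(\pi)$ such that $S_x$ is a first return map of $S_{Q_0x}$, with return times satisfying \eqref{congruence}. Since $h$ and $\chi$ transform in the same way, \eqref{congruence} persists under every split that $\omega$ does not win. From now on, stages start at $\pi'$.

Let $\iota$ be the following loop at $\pi'$. First $\alpha$ beats each entry of $A$, then $\omega$ beats $\alpha$ exactly $p$ times, and then $\alpha$ beats $\omega$. This loop preserves \eqref{congruence} as well. Its matrix changes only two coordinates:
\begin{equation}\label{iota}
(Q_\iota y)_\alpha=y_\alpha+y_\omega+y(A),\qquad(Q_\iota y)_\omega=y_\omega+p(y_\alpha+y_\omega).
\end{equation}

\subsection{Loops in which $\omega$ never wins:}
We obtain these by lifting paths from the Rauzy class of $\bar\pi$, as in the extension procedure of Avila and Viana \cite{Avi-Via}.

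A {\em gap} is a place between two adjacent entries of a row. A split destroys the gap to the left of the critical end of the loser, and creates a gap between the moved end and the winner. Matching these two gaps gives a bijection between the gaps before and after the split.

Now insert the ends of $\omega$ in two distinct gaps. This is how $\pi'$ arises from $\bar\pi$. To lift a split, perform the split with the same winner and loser. If the destroyed gap held an end of $\omega$, that end is now critical, and we let the same winner beat it. The result is again of the same form, with the two gaps moved by the bijection above. These splits are allowed, since the resulting generalized permutations admit positive widths.

By (R4), and because loops act on pairs of gaps by permutations, every lifted path from $\pi'$ can be closed up to a lifted loop at $\pi'$ in a bounded number of steps.

\begin{lemma}\label{blocks}
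For each large $n$ there are a number $K_n\in[e^{cn},e^{Cn}]$ and a set $\cW_n$ of at least $cn^{-3}K_n^{D-1}$ loops at $\pi'$, with disjoint cones, such that each $\kappa\in\cW_n$ has the following properties.
\begin{enumerate}
\item The band $\omega$ never wins in $\kappa$, and $h_\kappa(\alpha)\asymp K_n$.
\item There is $u\in W(\bar\pi)$, with $u_\alpha\asymp n^{-2}$ and $u_\beta\asymp1$ for $\beta\neq\alpha,\omega$, such that every column of $Q_{\kappa\iota}$ has the form $k(u+O(e^{-cn}))$ with $k\asymp K_n$. Here we set $u_\omega=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Section~\ref{recurrence} to $\bar\pi$, for which $\dim V(\bar\pi)=D-1\geqslant2$, with $\eps=\frac12$. Say that a stage has {\em generation} $n$ if it is the $n$-th good stage of an expansion. The cells of generation $n$ partition $W(\bar\pi)$ up to a null set, and have measures $\asymp H_\jmath^{1-D}$. By Lemma~\ref{children}, the sum of $H_\jmath^{3/2-D}$ over generation $n$ is at most $C^n$. So for large $C'$, the cells with $H_\jmath>e^{C'n}$ have total measure at most $e^{-n}$. Also, a stage of generation $n$ contains at least $\lfloor n/M\rfloor$ disjoint full paths of length at most $M$. Each of these at least doubles the smallest height, so $H_\jmath\geqslant e^{cn}$.

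For a small fixed $c_1$, the set of $u\in W(\bar\pi)$ with $n^{-2}\leqslant u_\alpha\leqslant2n^{-2}$ and all other coordinates at least $c_1$ has measure $\asymp n^{-2}$. There are $O(n)$ dyadic ranges for $H_\jmath$. So for some $K_n$, at least $cn^{-3}K_n^{D-1}$ cells of generation $n$ meet this set and have $K_n\leqslant H_\jmath<2K_n$. Lift these stages and close them up to get $\cW_n$. Distinct stages diverge at some split, and so do their lifts. Hence the cones are disjoint.

Let $\kappa$ come from $\jmath$, let $u\in W_\jmath$ lie in the set above, and let $\jmath'$ be the ancestor of $\jmath$ of generation $\lfloor n/2\rfloor$. Then $H_{\jmath'}=O(e^{-cn}K_n)$. By Birkhoff's contraction theorem, the image $\Omega$ of the positive orthant under $Q_{\jmath'}$ consists of vectors whose directions are within $O(e^{-cn})$ of $u$.

Since $\omega$ never wins, the columns of $Q_\kappa$ other than that of $\omega$ are those of the underlying loop at $\bar\pi$. They lie in $\overline\Omega$ and have norms $\asymp K_n$. This gives (1). The column of $\omega$ is $e_\omega$ plus the winning columns of some of the splits of the underlying loop. The sum of all winning columns up to a given time is at most the sum of all columns at that time. So the splits in $\jmath'$ contribute $O(e^{-cn}K_n)$, and the later ones contribute a vector of $\overline\Omega$ of norm $O(K_n)$. Finally, by \eqref{iota}, each column of $Q_\iota$ has a non-zero entry outside the row of $\omega$. This gives (2).
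\end{proof}

\subsection{The Cantor set:}
Fix a large $n_0$. A stage of {\em level} $n$ is one of the form
\[
\jmath_n=\kappa_{n_0}\iota\,\kappa_{n_0+1}\iota\cdots\kappa_n\iota,\qquad\kappa_j\in\cW_j .
\]
Write $\jmath_n^\circ=\jmath_{n-1}\kappa_n$, $H_n=H_{\jmath_n}$ and $L_n=K_{n_0}\cdots K_n$. Then $\log L_n\asymp n^2$ as $n\to\infty$. By Lemma~\ref{blocks}, each height of $\jmath_n$ has the form
\[
k\big(h_{\jmath_{n-1}}(u)+O(e^{-cn}H_{n-1})\big),\qquad k\asymp K_n .
\]
If $n_0$ is large, it follows by induction that the $\jmath_n$ are balanced with a uniform constant. Hence $H_n\asymp K_nH_{n-1}$ and $H_n=L_ne^{O(n)}$.

The second exterior power of $Q_{\kappa_j\iota}$ has norm $O(K_j^2e^{-cj})$. Multiplying these bounds controls the angles between the columns of $Q_{\jmath_n}$, and gives
\begin{equation}\label{diameter}
\operatorname{diam}W_{\jmath_n}\leqslant e^{-cn^2}\qquad\text{for large }n.
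\end{equation}

Suppose that $x\in\overline{\cC_{\jmath_{n+1}}}$ and $1\leqslant|x|\leqslant2$, and let $y=Q_{\jmath_n}^{-1}x$. The row of $\omega$ in $Q_{\kappa\iota}$ is the same as in $Q_\iota$. Together with Lemma~\ref{blocks}, this gives
\begin{equation}\label{widths}
y_\alpha\asymp\frac1{n^2H_n},\qquad0\leqslant y_\omega\leqslant\frac C{K_{n+1}H_n},\qquad y_\beta\asymp\frac1{H_n}\quad(\beta\neq\alpha,\omega).
\end{equation}
By \eqref{iota}, all coordinates of $Q_\iota y$ are at least $c/(n^2H_n)$. So by Lemma~\ref{cells},
\begin{equation}\label{separation}
\cC_{\jmath_n^\circ}\text{ contains the ball of radius }c/(nH_n)^2\text{ about }x .
\end{equation}
In particular, each sequence $(\kappa_j)$ determines a single point that lies in all the open cells $W_{\jmath_n}$. Let $\mathcal E\subset W(\pi')$ be the set of these points. Projective maps preserve dimension, so Proposition~\ref{lower} follows from the next two lemmas.

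\begin{lemma}
For $x\in\mathcal E$, the exchange $S=S_{Q_0x}$ has eigenvalue $\zeta$.
\end{lemma}

\begin{proof}
Consider the towers of $S$ over the ends at stage $\jmath_n$. On the $k$-th level of a tower, counted from $0$, let $f_n=\zeta^k$ if the base lies in $I_+$, and $f_n=\zeta^{k+1}$ if it lies in $I_-$. A band with $\chi=1$ leads from $I_+$ to $I_-$, one with $\chi=-1$ leads back, and one with $\chi=0$ does not change sides. So by \eqref{congruence}, $f_n\circ S=\zeta f_n$ except on the top levels of the towers of $\omega$. The measure of these levels tends to $0$.

The row of $\omega$ in $Q_{\kappa_n\iota}$ is supported on $\alpha$ and $\omega$. So the towers of all other bands at stage $\jmath_n$ avoid the towers of $\omega$ at stage $\jmath_{n-1}$, and $f_n=f_{n-1}$ on them. By \eqref{widths}, the towers of $\alpha$ and $\omega$ at stage $\jmath_n$ have measure $O(n^{-2})$. By the Borel--Cantelli lemma, $f_n$ converges almost everywhere. The limit has modulus $1$ and satisfies $f\circ S=\zeta f$.
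\end{proof}

\begin{lemma}
We have $\dim_H\mathcal E\geqslant D-\frac32$.
\end{lemma}

\begin{proof}
We count cones along lines parallel to $\tau$.

\subsubsection*{Step 1:} Let $\tau^{(n)}=Q_{\jmath_n}^{-1}\tau$. We claim that
\begin{equation}\label{transverse}
\tau^{(n)}_\omega\leqslant-cH_n .
\end{equation}
Let $\tau^\circ=Q_{\jmath_n^\circ}^{-1}\tau$, which is a suspension vector for $\pi'$. Since $\omega$ never wins in $\kappa_n$, we have $\tau^\circ_\omega=\tau^{(n-1)}_\omega$. Inverting \eqref{iota} gives
\[
\tau^{(n)}_\omega=\tau^{(n-1)}_\omega-p\big(\tau^\circ_\alpha-\tau^\circ(A)\big).
\]
Moreover,
\[
\tau^\circ_\alpha-\tau^\circ(A)=\big(\tau^\circ_\alpha+\tau^\circ_\omega\big)+\big(-\tau^\circ(B)-\tau^\circ_\omega\big).
\]
The first bracket is a proper partial sum of the top row, so it is positive. By (S1), the second is the return time of $\alpha$ at stage $\jmath_n^\circ$. By (R2) and Lemma~\ref{blocks}(1), this is $\asymp H_n$. Since $\tau_\omega=0$, the claim follows by induction.

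\subsubsection*{Step 2:} Let $\mathbf p$ be the measure on $\mathcal E$ obtained by choosing the $\kappa_j$ uniformly and independently. Consider a ball of small radius $r$ in $W(\pi')$, and define $n$ by $L_{n+1}^{-2}<r\leqslant L_n^{-2}$. By \eqref{diameter}, there is $m$ with $n<m\leqslant Cn$ such that the cells of level $m$ have diameter at most $r$. Let $Z$ be the union of those that meet the ball, and let
\[
\hat Z=\{tx:x\in Z,\ 1\leqslant t\leqslant1+r\}.
\]
This set has diameter $O(r)$ and volume $\asymp r\,\m(Z)$. We write $\lessapprox$ for an inequality that holds up to a factor $e^{O(n\log n)}=r^{-o(1)}$.

\subsubsection*{Step 3:} Let $\Lambda$ be a line parallel to $\tau$, and let $N_j$ be the number of cones of level $j$ that meet $\hat Z\cap\Lambda$. For $j<m$ we have two estimates.
\begin{enumerate}
\item[(a)] Points of $\hat Z$ in different cones of level $j$ are at least $c/(jH_j)^2$ apart, where $H_j$ refers to either cone. This follows from \eqref{separation}, since the cones $\cC_{\jmath_j^\circ}$ are disjoint.
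\item[(b)] The part of $\hat Z\cap\Lambda$ in one cone of level $j$ has diameter at most $C/(K_{j+1}H_j^2)$. Indeed, by \eqref{transverse} the coordinate $y_\omega$ varies along $\Lambda$ at rate at least $cH_j$, and on this part it obeys \eqref{widths}.
\end{enumerate}
By (a), $N_n\lessapprox1$. By (a) and (b), $N_{j+1}\leqslant Cj^2K_{j+1}N_j$ for $j+1<m$. So $N_{m-1}\lessapprox L_{m-1}/L_n$. One more use of (b) shows that $\hat Z\cap\Lambda$ has length $\lessapprox1/(L_nL_m)$. By Fubini's theorem,
\[
\m(Z)\lessapprox\frac{r^{D-2}}{L_nL_m}.
\]

\subsubsection*{Step 4:} By Lemmas~\ref{blocks} and~\ref{cells}, each cell of level $m$ satisfies
\[
\mathbf p(W_{\jmath_m})\lessapprox L_m^{1-D}\lessapprox L_m\,\m(W_{\jmath_m}).
\]
So the ball has $\mathbf p$-measure $\lessapprox r^{D-2}/L_n\lessapprox r^{D-3/2}$. The mass distribution principle finishes the proof.
\end{proof}

\begin{thebibliography}{99}

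\bibitem{AAEKMU} H. Al-Saqban, P. Apisa, A. Erchenko, O. Khalil, S. Mirzadeh and C. Uyanik, {\em Exceptional directions for the Teichm\"uller geodesic flow and Hausdorff dimension}, J. Eur. Math. Soc. 23 (2021).

\bibitem{Ath} J. Athreya, {\em Quantitative recurrence and large deviations for Teichm\"uller geodesic flow}, Geom. Dedicata 119 (2006).

\bibitem{Ath-Cha} J. Athreya and J. Chaika, {\em The Hausdorff dimension of non-uniquely ergodic directions in $\mathcal H(2)$ is almost everywhere $1/2$}, Geom. Topol. 19 (2015).

\bibitem{Avi-Gou} A. Avila and S. Gou\"ezel, {\em Small eigenvalues of the Laplacian for algebraic measures in moduli space, and mixing properties of the Teichm\"uller flow}, Ann. of Math. 178 (2013).

\bibitem{AGY} A. Avila, S. Gou\"ezel and J.-C. Yoccoz, {\em Exponential mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES 104 (2006).

\bibitem{Avi-Leg} A. Avila and M. Leguil, {\em Weak mixing properties of interval exchange transformations and translation flows}, arXiv:1605.03048.

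\bibitem{Avi-Res} A. Avila and M. J. Resende, {\em Exponential mixing for the Teichm\"uller flow in the space of quadratic differentials}, Comment. Math. Helv. 87 (2012).

\bibitem{Avi-Via} A. Avila and M. Viana, {\em Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. 198 (2007).

\bibitem{Ber} P. Berk, {\em On disjointness of 3-IETs from mixing and lightly mixing systems}, arXiv:2610.16657.

\bibitem{Bli} H. F. Blichfeldt, {\em Notes on geometry of numbers}, Bull. Amer. Math. Soc. 27 (1921).

\bibitem{Boi-Lan} C. Boissy and E. Lanneau, {\em Dynamics and geometry of the Rauzy--Veech induction for quadratic differentials}, Ergodic Theory Dynam. Systems 29 (2009).

\bibitem{Cha} J. Chaika, {\em Every ergodic transformation is disjoint from almost every interval exchange transformation}, Ann. of Math. 175 (2012).

\bibitem{Cha-Gad} J. Chaika and V. Gadre, {\em Every transformation is disjoint from almost every non-classical exchange}, arXiv:1110.2474.

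\bibitem{Cha-Hub} J. Chaika and P. Hubert, {\em Circle averages and disjointness in typical flat surfaces on every Teichm\"uller disc}, arXiv:1510.05955.

\bibitem{Cha-Mas} J. Chaika and H. Masur, {\em The set of non-uniquely ergodic $d$-IETs has Hausdorff codimension $1/2$}, Invent. Math. 222 (2020).

\bibitem{Che} Y. Cheung, {\em Hausdorff dimension of the set of nonergodic directions}, Ann. of Math. 158 (2003).

\bibitem{Esk-Mas} A. Eskin and H. Masur, {\em Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001).

\bibitem{Got} I. Gottlieb Fenves, {\em The Hausdorff dimension of nonergodic directions is $1/2$ on almost every translation surface}, arXiv:2612.25047.

\bibitem{Kat} A. Katok, {\em Interval exchange transformations and some special flows are not mixing}, Israel J. Math. 35 (1980).

\bibitem{Mas} H. Masur, {\em Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. 66 (1992).

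\bibitem{Mas-Smi} H. Masur and J. Smillie, {\em Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991).

\bibitem{Vee69} W. Veech, {\em Strict ergodicity in zero dimensional dynamical systems and the Kronecker--Weyl theorem mod 2}, Trans. Amer. Math. Soc. 140 (1969).

\bibitem{Vee82} W. Veech, {\em Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).

\bibitem{Vee84} W. Veech, {\em The metric theory of interval exchange transformations I. Generic spectral properties}, Amer. J. Math. 106 (1984).

\end{thebibliography}

\end{document}
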